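\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}

\title[Newton polygons of irreducible local systems]{The problems of Manin and Grothendieck for irreducible local systems}
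\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf ABSTRACT.} Let $p$ be a prime and let $n\ge 2$. Let $\nu$ and $\nu'$ be Newton polygons of height $n$ with rational slopes. We show that they are the generic polygon and a special polygon of an irreducible $\ell$-adic local system on a curve over a finite field of characteristic $p$ if and only if $\nu'$ lies above $\nu$ and consecutive slopes of $\nu$ differ by at most $1$. The local system can be chosen of geometric origin and with connected monodromy group $\mathbf{SL}_n$. This is the converse of theorems of Grothendieck--Katz and Drinfeld--Kedlaya. It implies that V.~Lafforgue's inequalities are the only restrictions on the $p$-adic valuations of a Satake parameter of a cusp form on $\mathbf{GL}_n$ over global fields of characteristic $p$.

\section{Introduction}

Let $p$ and $\ell$ be distinct primes. Let $\overline\Q$ be the field of algebraic numbers in $\overline\Q_\ell$. Let $v$ be a valuation of $\overline\Q$ with $v(p)=1$, and let $k$ be its residue field; all finite fields will be subfields of $k$. By a {\it Newton polygon of height $n$} we mean a non-decreasing $n$-tuple $\nu=(\nu_1,\ldots,\nu_n)\in\Q^n$ of {\it slopes}. We identify it with the convex, piecewise linear function whose value at $r\in\{0,\ldots,n\}$ is $\nu(r):=\nu_1+\cdots+\nu_r$. We say that $\nu'$ {\it lies above} $\nu$ if $\nu'(r)\ge\nu(r)$ for all $r$ and $\nu'(n)=\nu(n)$.

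Two classical problems ask which Newton polygons occur in geometry (Manin, cf. \cite{Ma}) and how they can jump in a family (Grothendieck). For $p$-divisible groups and abelian varieties both are solved (see \cite{Tr}, \cite{Oo1}, and \cite{Oo2}), and the same circle of ideas determines the truncation level that detects the Newton polygon (see \cite{NV}). These results concern slopes in $[0,1]$ and they rest on deformation theory. We consider the two problems for local systems with arbitrary slopes.

Let $X$ be a smooth, geometrically connected curve over a finite field. By a {\it local system} on $X$ we mean a lisse $\overline\Q_\ell$-sheaf $\calE$ whose Frobenius eigenvalues lie in $\overline\Q$. Its Newton polygon $\nu_x(\calE)$ at a closed point $x$ has the slopes $v(\pi)/[\F_p(x):\F_p]$, where $\pi$ runs through the eigenvalues of the geometric Frobenius at $x$. The known restrictions are the following ones (see \cite[Thm. 1.3.3]{DK}; part (a) comes from the specialization theorem of Grothendieck and Katz \cite{Ka1}, by means of Abe's crystalline companions).

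\begin{thm}[Grothendieck--Katz, Drinfeld--Kedlaya]\label{known}
Let $\calE$ be a local system of rank $n$ on $X$.

{\bf (a)} For all but finitely many $x$, the polygon $\nu_x(\calE)$ is equal to a fixed polygon $\nu=\nu_\eta(\calE)$, called the generic polygon. Every $\nu_x(\calE)$ lies above $\nu$.

{\bf (b)} If $\calE$ is indecomposable, then $\nu_{i+1}-\nu_i\le 1$ for all $i\in\{1,\ldots,n-1\}$.
\end{thm}

Our main result says that there are no other restrictions, whatever $p$ and $n$ are.

\begin{thm}\label{main}
Let $\nu$ and $\nu'$ be Newton polygons of height $n\ge 2$. The following three statements are equivalent:

{\bf (i)} there exist a curve $X$ over a finite field of characteristic $p$, a closed point $x\in X$, and an irreducible local system $\calE$ on $X$ such that $\nu_\eta(\calE)=\nu$ and $\nu_x(\calE)=\nu'$;

{\bf (ii)} $\nu'$ lies above $\nu$, and $\nu_{i+1}-\nu_i\le 1$ for all $i\in\{1,\ldots,n-1\}$;

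{\bf (iii)} there exist a power $q$ of $p$ and a tame local system $\calE$ on $\PP^1_{\F_q}\setminus\pmb\mu_{q-1}$ such that $\nu_\eta(\calE)=\nu$, $\nu_0(\calE)=\nu'$, and the identity component of the geometric monodromy group of $\calE$ is $\mathbf{SL}_n$.
\end{thm}

Let $\Pi$ be a cuspidal automorphic representation of $\mathbf{GL}_n$ over a global field of characteristic $p$, with coefficients in $\overline\Q_\ell$ and with central character of finite order. We call $\Pi$ a {\it cusp form}. At an unramified place $x$, its Satake parameter defines as above a Newton polygon $\nu_x(\Pi)$ whose slopes add up to $0$. V.~Lafforgue proved the ``only if'' part of the next statement (see \cite[Cor. 2.2]{VL}), sharpening a conjecture of Deligne (cf. \cite[Conj. 1.2.10 (iv)]{De}).

\begin{cor}\label{cusp}
Let $\nu'$ be a Newton polygon of height $n\ge 2$ with $\nu'(n)=0$. We have $\nu'=\nu_x(\Pi)$ for some cusp form $\Pi$ over some global field of characteristic $p$ and some place $x$ if and only if
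$$\nu'(r)\ge-\frac{r(n-r)}{2}\qquad\text{for all }r\in\{1,\ldots,n-1\}.$$
In this case $\Pi$ can be chosen everywhere unramified. Alternatively, the global field and the place can be prescribed up to a finite extension of the field of constants.
\end{cor}

The closest earlier results that we know of are examples. Kloosterman sheaves attain the lowest polygon of Corollary \ref{cusp} (see \cite{Sp}). In \cite[App. A]{DK}, hypergeometric local systems of ranks $3$ and $4$ are used to show that consecutive slopes at a closed point can differ by more than $1$. We also use hypergeometric local systems. The new point is that their parameters can be built digit by digit in base $p$, so as to give any admissible pair of polygons exactly, including the pairs for which some of the inequalities in (ii) are equalities.

In Section 2, we express the polygons of a hypergeometric sheaf as averages along an orbit of multiplication by $p$ (see Corollary \ref{formula}). In Section 3, we construct orbits with prescribed averages and we deduce Theorem \ref{main} and Corollary \ref{cusp}. Example \ref{gap} determines the largest possible difference between consecutive slopes at a closed point, and Example \ref{explicit} is a numerical illustration.

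\section{Estimates of the slopes of hypergeometric sheaves}

Let $n\ge 2$. For $y\in\R$ let $\fr y\in[0,1)$ be its fractional part. The sum of a vector and a number is obtained by adding the number to each coordinate.

\begin{dfn}\label{word}
By a {\it word} we mean a linear arrangement of the $2n$ letters $A_1,\ldots,A_n,B_1,\ldots,B_n$. A {\it string} is a possibly empty sequence of consecutive letters of a word. Its {\it excess} is the number of its $A$'s minus the number of its $B$'s. For a word $w$, let $\alpha_i(w)$ be the excess of the string of all letters before $A_i$. Let $\beta_i(w)$ be the excess of the string of all letters up to and including $B_i$. We call these numbers the {\it levels} of $A_i$ and $B_i$; they form two vectors $\alpha(w),\beta(w)\in\Z^n$. We say that $w$ is {\it ordered} if $\beta(w)$ is non-decreasing.
\end{dfn}

One reads a word as a closed path in $\Z$ which goes up at each $A$ and down at each $B$; the level of a step is its lower endpoint. The path crosses each unit interval equally often in both directions. Therefore {\it $\alpha(w)$ is a permutation of $\beta(w)$}. This is the path that computes the Hodge numbers of hypergeometric equations (cf. \cite{CG} and \cite{Fe}).

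\begin{dfn}\label{conf}
Let $q=p^f$. By a {\it configuration of period $f$} we mean a family $\xi=(a_1,\ldots,a_n;b_1,\ldots,b_n)$ of $2n$ distinct elements of $[0,1)\cap\frac1{q-1}\Z$. For $t\in\Z/f\Z$, the $2n$ numbers $\fr{p^ta_i}$ and $\fr{p^tb_j}$ are distinct. Their increasing order defines a word $w_t$, in which $A_i$ stands for $\fr{p^ta_i}$ and $B_j$ stands for $\fr{p^tb_j}$. Let
$$c_t:=n+\sum_{i}\fr{p^ta_i}-\sum_{j}\fr{p^tb_j}.$$
Let $\alpha(\xi)$, $\beta(\xi)$, and $c(\xi)$ be the averages over $t\in\Z/f\Z$ of $\alpha(w_t)$, $\beta(w_t)$, and $c_t$. We say that $\xi$ is {\it ordered} if all the words $w_t$ are ordered.
\end{dfn}

For $y,y'\in[0,1)$, the number $\fr{y-y'}$ is $y-y'+1$ if $y<y'$ and is $y-y'$ otherwise. Thus for all $m\in\{1,\ldots,n\}$ we have
\begin{equation}\label{levels}
\begin{aligned}
\sum_i\fr{p^t(a_i-a_m)}+\sum_j\fr{p^t(a_m-b_j)}&=\alpha_m(w_t)+c_t,\\
\sum_i\fr{p^t(a_i-b_m)}+\sum_j\fr{p^t(b_m-b_j)}&=\beta_m(w_t)+c_t.
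\end{aligned}
\end{equation}

We fix a configuration $\xi$ until the end of this Section. Let $\omega:\F_q^\times\to\overline\Q^\times$ be the Teichm\"uller character defined by $v$. Let $\psi$ be a non-trivial additive character of $\F_q$, and let $g(\psi,\chi):=\sum_{y\in\F_q^\times}\psi(y)\chi(y)$. For $a\in\frac1{q-1}\Z$, Stickelberger's theorem gives
\begin{equation}\label{stick}
v\bigl(g(\psi,\omega^{-(q-1)a})\bigr)=\sum_{t\in\Z/f\Z}\fr{p^ta}.
\end{equation}
Let $\chi_i:=\omega^{-(q-1)a_i}$ and $\rho_j:=\omega^{-(q-1)b_j}$. For a character $\chi$ of $\F_q^\times$, let $\calL_\chi$ be the Kummer sheaf on $\Gm$ with trace function $\chi$. On the torus $\Gm^{2n}$ over $\F_q$ with coordinates $y_i$ and $y'_j$, let $\calL$ be the tensor product of Artin--Schreier and Kummer sheaves whose trace function is
$$\psi\Bigl(\sum_iy_i-\sum_jy'_j\Bigr)\prod_i\chi_i(y_i)\prod_j\rho_j^{-1}(y'_j).$$
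Let $\mu:\Gm^{2n}\to\Gm$ be the map $\prod_iy_i/\prod_jy'_j$. The {\it hypergeometric sheaf} of $\xi$ is $\calH:=R^{2n-1}\mu_!\calL$. The characters $\chi_i$ and $\rho_j$ are pairwise distinct, and so \cite[Thm. 8.4.2]{Ka2} reads as follows.

\begin{thm}[Katz]\label{katz}
We have $R^i\mu_!\calL=0$ for $i\ne 2n-1$. The sheaf $\calH$ is the direct image of its restriction to $\Gm\setminus\{1\}$, and this restriction is lisse of rank $n$, pure, tame, and geometrically irreducible. The inertia groups $I_0$ and $I_\infty$ at $0$ and $\infty$ act as on $\bigoplus_i\calL_{\chi_i}$ and $\bigoplus_j\calL_{\rho_j}$ (respectively). A generator of the tame inertia group at $1$ acts as a pseudoreflection whose determinant has the same order as $\prod_i\rho_i\chi_i^{-1}$.
\end{thm}

The map $z\mapsto z^{q-1}$ trivializes all the sheaves $\calL_\chi$. Hence the pull back of $\calH$ by this map extends to a tame local system $\calE_\xi$ on $\PP^1_{\F_q}\setminus\pmb\mu_{q-1}$.

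\begin{lem}\label{ends}
The slopes of $\calE_\xi$ at $0$ are the coordinates of $\alpha(\xi)+c(\xi)$. Its slopes at $\infty$ are the coordinates of $\beta(\xi)+c(\xi)$.
\end{lem}

\begin{proof}
Let $\lambda$ be a character of $\F_q^\times$ and let $\calF:=\calH\otimes\calL_\lambda$. By the projection formula and the K\"unneth formula, $H^1_c({\Gm}_{,k},\calF)$ is a line on which Frobenius acts by
$$\pi(\lambda):=\prod_ig(\psi,\chi_i\lambda)\prod_jg(\psi^{-1},\rho_j^{-1}\lambda^{-1}).$$
As $n\ge 2$, Theorem \ref{katz} implies that $H^0({\Gm}_{,k},\calF)=0$. We compare the extension by zero of $\calF$ to $\PP^1$ with its direct image, and we get a Frobenius equivariant injection
$$\calF^{I_0}\oplus\calF^{I_\infty}\hookrightarrow H^1_c({\Gm}_{,k},\calF).$$
If $\lambda=\chi_m^{-1}$, then $\calF^{I_0}$ is a line and so Frobenius acts on it by $\pi(\chi_m^{-1})$. These $n$ lines form the fibre of $\calE_\xi$ at $0$. Formulas (\ref{stick}) and (\ref{levels}) give $v(\pi(\chi_m^{-1}))/f=\alpha_m(\xi)+c(\xi)$. In the same way, the Frobenius eigenvalues at $\infty$ are the numbers $\pi(\rho_m^{-1})$, and $v(\pi(\rho_m^{-1}))/f=\beta_m(\xi)+c(\xi)$.
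\end{proof}

At the other points we use the lower bound of Adolphson and Sperber, which we now recall. Let $T$ be a split torus of dimension $e$ over $\F_q$, with character lattice $\Lambda$. Let $h$ be a regular function on $T$. Let $\Delta\subset\Lambda_\R$ be the convex hull of $0$ and of the exponents of $h$; we assume that $\dim\Delta=e$. Let $C$ be the cone spanned by $\Delta$, and for $u\in C$ let $|u|:=\min\{s\ge 0\mid u\in s\Delta\}$. The function $h$ is {\it non-degenerate} if for each face of $\Delta$ which does not contain $0$, the sum of the terms of $h$ with exponents in this face has no critical point on $T_k$. An element $\gamma\in\frac1{q-1}\Lambda$ defines the character $\chi_\gamma(y):=\omega(y^{(q-1)\gamma})^{-1}$ of $T(\F_q)$. See \cite[Thm. 3.17]{AS} for the next result (cf. also \cite{Bl} for the description by Poincar\'e series).

\begin{thm}[Adolphson--Sperber]\label{as}
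Suppose that $h$ is non-degenerate. Let $L(U)$ be the $L$-function of the sums of $\chi_\gamma\cdot\psi(h)$ over $T$. Then $L(U)^{(-1)^{e-1}}$ is a polynomial of degree $e!\operatorname{Vol}(\Delta)$. For $t\in\Z/f\Z$, let $\theta_t$ be the polygon whose slopes are the exponents, counted with multiplicities, of
$$(1-U)^e\sum_{u\in C\cap(p^t\gamma+\Lambda)}U^{|u|}.$$
Then the Newton polygon of $L(U)^{(-1)^{e-1}}$ for the valuation $v/f$ is bounded from below by the function $\frac1f\sum_t\theta_t$.
\end{thm}

\begin{lem}\label{lower}
Suppose that $\xi$ is ordered, and let $\theta$ be the Newton polygon $\beta(\xi)+c(\xi)$. For each closed point $z$ of $\Gm\setminus\{1\}$ and all $r$, we have $\nu_z(\calH)(r)\ge\theta(r)$.
\end{lem}

\begin{proof}
If we replace $f$ by a multiple, then the characters get composed with the norm and the trace, and $\theta$ does not change. Thus we can assume that $z\in\F_q$. Let $T:=\operatorname{Ker}(\mu)$; we have $e=2n-1$ and
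$$\Lambda=\Z^{2n}/\Z(1,\ldots,1;-1,\ldots,-1).$$
We identify $\mu^{-1}(z)$ with $T$ by rescaling $y_1$. Up to a root of unity, the Frobenius eigenvalues of $\calH$ at $z$ are then the reciprocal roots of the $L$-function of
$$h:=zy_1+y_2+\cdots+y_n-y'_1-\cdots-y'_n,\qquad\gamma:=(a_1,\ldots,a_n;-b_1,\ldots,-b_n).$$
(This toric model is standard, cf. \cite[\S2]{QX}.) Any $2n-1$ of the $2n$ exponents of $h$ form a basis of $\Lambda$. Hence a sum of some, but not all, of the terms of $h$ has no critical point. At a critical point of $h$ we have $zy_1=y_2=\cdots=y_n=y'_1=\cdots=y'_n$, and on $T$ this forces $z=1$. Therefore $h$ is non-degenerate.

The cone $C$ is the image of $\R_{\ge0}^{2n}$, and $|u|$ is the sum of the coordinates of any representative of $u$. Each element of $\Lambda_\R$ has a unique representative $(u_1,\ldots,u_n;u'_1,\ldots,u'_n)$ with $\min_iu_i=0$, and it lies in $C$ if and only if all $u'_j\ge 0$. It lies in $p^t\gamma+\Lambda$ if and only if there is $s\in\R$ such that $u_i\equiv p^ta_i-s$ and $u'_j\equiv s-p^tb_j$ modulo $\Z$ for all $i$ and $j$. The $p^ta_i$ are distinct modulo $\Z$, and so in this case $u_m=0$ for exactly one index $m$. Thus $C\cap(p^t\gamma+\Lambda)$ is the disjoint union over $m$ of the sets defined by
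$$u_m=0,\qquad u_i\in\fr{p^t(a_i-a_m)}+\Z_{\ge0}\ \ (i\ne m),\qquad u'_j\in\fr{p^t(a_m-b_j)}+\Z_{\ge0}.$$
By Formula (\ref{levels}), the series of Theorem \ref{as} equals $\sum_mU^{\alpha_m(w_t)+c_t}$. As $w_t$ is ordered, the non-decreasing rearrangement of $\alpha(w_t)$ is $\beta(w_t)$. We get $\theta_t=\beta(w_t)+c_t$, and the average of these polygons is $\theta$.
\end{proof}

\begin{cor}\label{formula}
If $\xi$ is ordered, then $\nu_\eta(\calE_\xi)=\beta(\xi)+c(\xi)$ and $\nu_0(\calE_\xi)$ is the non-decreasing rearrangement of $\alpha(\xi)+c(\xi)$.
\end{cor}

\begin{proof}
We use Theorem \ref{known} (a) twice. The generic polygon is attained at a point other than $0$ and $\infty$, and so it is bounded from below by $\theta$, cf. Lemma \ref{lower}. It is bounded from above by $\nu_\infty(\calE_\xi)$, which is $\theta$ by Lemma \ref{ends}. The assertion on $\nu_0(\calE_\xi)$ is part of Lemma \ref{ends}.
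\end{proof}

The use of a degenerate fibre to show that a lower bound is attained is familiar from the theory of cyclic covers of $\PP^1$ (cf. \cite{Bo}). The next Proposition is in essence contained in \cite{BH} and \cite{Ka2}; we give a direct proof.

\begin{prop}\label{mono}
Suppose that all $a_i$ lie in $[0,\frac12)$ and that $\sum_ia_i-\sum_jb_j$ has order at least $7$ in $\Q/\Z$. Then the identity component of the geometric monodromy group of $\calE_\xi$ is $\mathbf{SL}_n$.
\end{prop}

\begin{proof}
A finite cover does not change the identity component. Thus we can work with the Zariski closure $G\subset\mathbf{GL}(V)$ of the geometric monodromy of $\calH$ on $\Gm\setminus\{1\}$. As $\calH$ is tame, a dense subgroup of $G$ is generated by two local monodromies $g_0$ and $g_1$ at $0$ and $1$. By Theorem \ref{katz}, $V$ is irreducible and $g_1$ is a pseudoreflection whose non-trivial eigenvalue $\zeta$ has finite order at least $7$. Both generators have finite order, and so $G^0\subset\mathbf{SL}(V)$.

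Suppose that $G$ permutes the summands of a decomposition $V=V_1\oplus\cdots\oplus V_m$ with $m>1$. If $g_1V_i\ne V_i$ and $0\ne y\in V_i$, then $g_1^2y=(1+\zeta)g_1y-\zeta y$ lies in no summand, which is impossible. Hence $g_1$ fixes all summands and $g_0$ permutes them cyclically. Then the spectrum of $g_0$ is stable under $\pmb\mu_m$ i.e., the subset $\{a_1,\ldots,a_n\}$ of $\R/\Z$ is stable under translation by $\frac1m$. This contradicts the first hypothesis. By Clifford's theorem, $V$ is therefore semisimple and isotypic under every normal subgroup of $G$.

Let $R$ be the subgroup generated by the conjugates of $g_1$. As $g_1-1$ has rank $1$, the isotypic $R$-module $V$ is irreducible. Thus two conjugates $g$ and $g'$ of $g_1$ do not commute. Let $M$ and $M'$ be the images of $g-1$ and $g'-1$. We claim that $G$ is infinite. If $M=M'$, then $g^{-1}g'$ is a non-trivial unipotent element. If $M\ne M'$, then $g$ and $g'$ define two elements of $\mathbf{PGL}(M\oplus M')$ of order at least $7$. If these generated a finite group, then this group would be cyclic or dihedral, and so they would have the same fixed points, namely $M$ and $M'$. We would get $(g-1)(g'-1)=(g'-1)(g-1)=0$, a contradiction. This proves the claim, and hence $\frg:=\operatorname{Lie}(G^0)\ne 0$.

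Let $N:=\operatorname{Ker}(g-1)$; we have $V=M\oplus N$. As $\zeta^{-1}$, $1$, and $\zeta$ are distinct, conjugation by $g$ gives a decomposition $\frg=\frg_-\oplus\frg_0\oplus\frg_+$, where $\frg_-\subset\Hom(M,N)$, where $\frg_+\subset\Hom(N,M)$, and where $\frg_0$ preserves $M$ and $N$. If $\frg=\frg_0$, then $\frg$ commutes with $R$ and so it consists of scalars of trace $0$, which is absurd. Thus $\frg$ contains an element of rank $1$, and the isotypic $\frg$-module $V$ is irreducible. The subspace $M\oplus\frg_-M$ is stable under $\frg$, and therefore $\frg_-=\Hom(M,N)$. The common kernel of $\frg_+$ in $N$ is also stable under $\frg$, and therefore $\frg_+=\Hom(N,M)$. These two spaces generate $\mathfrak{sl}(V)$.
\end{proof}

\begin{rmk}\label{geom}
In the definition of $\calH$, one can first integrate along the fibres of the $n$ maps $z_i:=y_i/y'_i$. Up to a constant twist, this replaces $\calL$ by the Kummer sheaf with trace function $\prod_i\chi_i(z_i)(\rho_i\chi_i^{-1})(1-z_i)$, and it replaces $\mu$ by $\prod_iz_i$. Thus a constant twist of $\calH$ is a direct summand of the relative cohomology with compact supports of a function on a product of $n$ open Fermat curves of degree $q-1$. In particular, our local systems come from families of varieties which lift to characteristic $0$.
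\end{rmk}

\section{The proof of Theorem 1.2}

By Corollary \ref{formula}, we have to find ordered configurations for which $\alpha(\xi)$ and $\beta(\xi)$ are prescribed. We first translate this into a problem on words.

The {\it type} of a word $w$ is the class of $(\alpha(w),\beta(w))$ in $\Q^{2n}/\Q(1,\ldots,1)$. Whether $w$ is ordered depends only on its type. A {\it move} takes a word $PQS$, where $P$, $Q$, and $S$ are strings, to the word $PSQ$; we say that it {\it moves $Q$}. The inverse of a move is a move. If $Q$ is empty, then we call the move a {\it pause}. If $P$ is empty, then we call it a {\it rotation}. A rotation subtracts the excess of $Q$ from all levels, and so it preserves the type.

The first Lemma is a periodic form of the relation between riffle shuffles and expansions in a base (cf. \cite{BD}). It uses only the digits $0$ and $1$, and this is why no prime $p$ is excluded.

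\begin{lem}\label{digits}
Let $(w_t)_{t\in\Z/f\Z}$ be words such that $w_t$ is obtained from $w_{t+1}$ by moving a string $Q_t$. Suppose that some $Q_t$ is empty and that for each letter $L$, some $Q_t$ consists of $L$ alone. Let $\delta_t(L)$ be $1$ if $L$ belongs to $Q_t$ and $0$ otherwise. Then the numbers
$$x(L):=\sum_{t\ge 0}\delta_t(L)p^{-t-1}$$
form a configuration $(x(A_1),\ldots,x(A_n);x(B_1),\ldots,x(B_n))$ of period $f$ whose words are the $w_t$.
\end{lem}

\begin{proof}
The digits have period $f$, and each period contains the digit $0$. Thus $x(L)\in[0,1)\cap\frac1{q-1}\Z$, we have $\fr{p^tx(L)}=\sum_{j\ge 0}\delta_{t+j}(L)p^{-j-1}$, and these numbers are ordered lexicographically by their digits.

Let $L\ne L'$ and let $t\ge 0$. By hypothesis there is a least $j\ge 0$ such that $\delta_{t+j}(L)\ne\delta_{t+j}(L')$; say $\delta_{t+j}(L)=0$ and $\delta_{t+j}(L')=1$. Then $\fr{p^tx(L)}<\fr{p^tx(L')}$. On the other hand, $L$ precedes $L'$ in $w_{t+j}$. Each of the moves that produce $w_{t+j-1},\ldots,w_t$ moves either both letters or neither of them. Hence $L$ precedes $L'$ in $w_t$.
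\end{proof}

A set of words is {\it connected} if any two of its elements are joined by a sequence of moves that stays in the set. The next Lemma follows a standard pattern for rotation vectors of periodic orbits (cf. \cite{Zi}).

\begin{lem}\label{average}
Let $\calW$ be a connected set of words which is stable under rotations. Let $\calT$ be the set of types of its elements. Let $(\kappa_\tau)_{\tau\in\calT}$ be positive rational numbers whose sum is $1$. Then there exists a configuration $\xi$ that has the following three properties:

{\bf (i)} all its words belong to $\calW$;

{\bf (ii)} the class of $(\alpha(\xi),\beta(\xi))$ is $\sum_{\tau}\kappa_\tau\tau$;

{\bf (iii)} it satisfies the hypotheses of Proposition \ref{mono}.
\end{lem}

\begin{proof}
We choose a closed sequence of moves in $\calW$ which visits every word of $\calW$. At one of its words we insert $2n$ successive rotations, each of which moves the first letter. They bring the word back to itself, and each letter is moved alone by one of them. Let $m$ be an integer with $p^m>7n$. We insert $m$ pauses just before, and $m$ pauses just after, one of these rotations.

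Let $n_\tau$ be the number of terms of type $\tau$ in the cyclic sequence of words so obtained. As all $\kappa_\tau$ are positive, there is a positive integer $f$ such that $f\kappa_\tau$ is an integer and $f\kappa_\tau\ge n_\tau$ for all $\tau$. For each $\tau$ we insert $f\kappa_\tau-n_\tau$ more pauses at a word of type $\tau$. The resulting cyclic sequence has $f$ terms, of which $f\kappa_\tau$ have type $\tau$. We number it backwards as in Lemma \ref{digits}, in such a way that $Q_m$ is a single letter and $Q_t$ is empty for all other $t\in\{0,\ldots,2m\}$. The configuration $\xi$ given by Lemma \ref{digits} has the properties (i) and (ii).

All its entries are less than $p^{-m}<\frac12$. Moreover, we have
$$\sum_ia_i-\sum_jb_j=p^{-m-1}(\pm1+\epsilon),\qquad\text{where }|\epsilon|\le n\sum_{t>2m}p^{m-t}\le np^{-m}<1.$$
This rational number is not $0$ and its absolute value is less than $\frac17$. Thus (iii) holds.
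\end{proof}

Every type that is met along the way contributes to the average. Thus if $(\nu',\nu)$ lies on the boundary of the region defined in Theorem \ref{main} (ii), then the moves must never leave the corresponding face. The following Proposition shows that this can be arranged.

\begin{prop}\label{connect}
Suppose that $\nu$ and $\nu'$ satisfy the statement (ii) of Theorem \ref{main}. Then there exist $\calW$ and $(\kappa_\tau)_{\tau\in\calT}$ as in Lemma \ref{average} such that all words of $\calW$ are ordered and $\sum_\tau\kappa_\tau\tau$ is the class of $(\nu',\nu)$.
\end{prop}

\begin{proof}
Let $s_i:=\nu_{i+1}-\nu_i\in[0,1]$. Let $D$ be the set of vectors $d\in\Z^n$ such that $d_1=0$ and $d_{i+1}-d_i\in\{\lfloor s_i\rfloor,\lceil s_i\rceil\}$ for all $i<n$. We divide $\{1,\ldots,n\}$ into intervals, called {\it blocks}, by cutting after each $r$ for which $\nu'(r)=\nu(r)$. Let $\Sigma$ be the group of permutations that preserve each block. It acts on vectors by the rule $(\sigma d)_{\sigma(i)}=d_i$. Let $\calT$ be the set of classes of the pairs $(\sigma d,d)$ with $\sigma\in\Sigma$ and $d\in D$. A word whose type lies in $\calT$ is ordered.

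\medskip\noindent
{\bf Step 1. The coefficients.} We choose the differences $d_{i+1}-d_i\in\{0,1\}$ independently, the value $1$ having probability $s_i$. This gives positive rational numbers $(\lambda_d)_{d\in D}$ with sum $1$, such that $\sum_d\lambda_dd=\nu-\nu_1$.

Let $\bar\nu$ be the average of the vectors $\sigma\nu$ with $\sigma\in\Sigma$; it is constant on each block. For a small rational number $\epsilon>0$, let $\nu'':=\nu'+\epsilon(\nu'-\bar\nu)$. On each block, $\nu''$ is non-decreasing and has the same sum as $\nu$. Its proper partial sums on the block are greater than those of $\nu$, because this holds for $\nu'$. Rado's theorem (see \cite{Ra}) says that a non-decreasing vector which lies above another one is in the convex hull of the permutations of the latter. We apply it to each block and get that $\nu''$ is in the convex hull of the $\sigma\nu$. As all these vectors are rational, the coefficients can be taken rational. Since $\nu'=(\nu''+\epsilon\bar\nu)/(1+\epsilon)$, we get $\nu'=\sum_{\sigma\in\Sigma}\lambda'_\sigma\sigma\nu$, where the $\lambda'_\sigma$ are {\it positive} rational numbers with sum $1$. Therefore
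$$\sum_{\sigma\in\Sigma,\;d\in D}\lambda'_\sigma\lambda_d\,(\sigma d,d)=(\nu'-\nu_1,\nu-\nu_1).$$
By collecting the terms of the same class, we obtain the numbers $\kappa_\tau$.

\medskip\noindent
{\bf Step 2. Words attached to forests.} Let $d\in D$. By a {\it $d$-forest} we mean a rooted forest $F$ on the vertex set $\{1,\ldots,n\}$ in which $i$ has depth $d_i$, together with a linear order on the roots and on the children of each vertex. Such forests exist, as the values of $d$ form an interval of integers which starts at $0$. For $\sigma\in\Sigma$, we traverse $F$ depth first, writing $A_{\sigma(i)}$ when we enter the vertex $i$ and $B_i$ when we leave it. In the resulting word $w(F,\sigma)$, both $A_{\sigma(i)}$ and $B_i$ have level $d_i$. Hence its type is the class of $(\sigma d,d)$.

We call two words {\it linked} if they are joined by a sequence of moves along which all types lie in $\calT$. It suffices to show that all the words $w(F,\sigma)$ are linked: then we take $\calW$ to be the set of the words linked to them.

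An {\it exchange} replaces a word $PQSP'$ by $PSQP'$. It is a composite of a rotation, a move, and a rotation:
$$PQSP'\longrightarrow P'PQS\longrightarrow P'PSQ\longrightarrow PSQP'.$$
Thus two words which differ by an exchange and whose types lie in $\calT$ are linked.

\medskip\noindent
{\bf Step 3. Changing the forest.} We fix $d$ and $\sigma$. Let us detach a vertex $i$ together with its descendants, and make it the last child of a vertex of depth $d_i-1$ (or the last root, if $d_i=0$). We get a new $d$-forest. In the word, one string is carried to another place, and this is an exchange. Let $F'$ be any $d$-forest. We go through the vertices by increasing depth and, at each depth, from left to right in $F'$, and we make each vertex the last child of its parent in $F'$ (or the last root). This transforms $F$ into $F'$. Hence $w(F,\sigma)$ and $w(F',\sigma)$ are linked.

\medskip\noindent
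{\bf Step 4. Changing $d$.} We fix $\sigma$. For $d\in D$ let $P_n:=A_{\sigma(n)}B_n$, and for $i<n$ let
$$P_i:=\begin{cases}A_{\sigma(i)}B_iP_{i+1}&\text{if }d_{i+1}=d_i,\\ A_{\sigma(i)}P_{i+1}B_i&\text{if }d_{i+1}=d_i+1.\end{cases}$$
Then $P_1$ is the word of a $d$-forest. If two elements of $D$ have the same differences except for the $i$-th one, then their words $P_1$ differ by the exchange of $B_i$ and $P_{i+1}$. Together with Step 3, this shows that all the words $w(F,\sigma)$ with the given $\sigma$ are linked, whatever $d\in D$ is.

\medskip\noindent
{\bf Step 5. Changing $\sigma$.} Let $d\in D$ be such that $d_{i+1}-d_i=\lceil s_i\rceil$ for all $i$. Let $i$ and $j$ belong to the same block and satisfy $d_j=d_i+1$. There is a $d$-forest $F$ in which $j$ is the first child of $i$. The letters $A_{\sigma(i)}$ and $A_{\sigma(j)}$ are adjacent in $w(F,\sigma)$, and by exchanging them we get $w(F,\sigma\circ(i\,j))$.

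It remains to check that these transpositions $(i\,j)$ generate $\Sigma$. We consider a block with at least two elements. If $\nu$ were constant on it, then the convex function $\nu'$ would agree with a linear function at the two ends of an interval and would be strictly greater at an interior point. This is impossible. Thus the values of $d$ on the block form an interval of at least two integers. Therefore the graph on the block which joins $i$ and $j$ whenever $|d_i-d_j|=1$ is connected, and so its edges generate the symmetric group of the block.
\end{proof}

\subsection{End of the proof of Theorem 1.2.}
The implication (i) $\Rightarrow$ (ii) is Theorem \ref{known}, and the implication (iii) $\Rightarrow$ (i) is clear. We assume that (ii) holds. By Proposition \ref{connect} and Lemma \ref{average}, there exist an ordered configuration $\xi$ which satisfies the hypotheses of Proposition \ref{mono} and a rational number $s$ such that
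$$\alpha(\xi)+c(\xi)=\nu'+s\qquad\text{and}\qquad\beta(\xi)+c(\xi)=\nu+s.$$
From Corollary \ref{formula} we get $\nu_\eta(\calE_\xi)=\nu+s$ and $\nu_0(\calE_\xi)=\nu'+s$. Any determination of $q^{-s}$ in $\overline\Q$ is an $\ell$-adic unit, and so it defines a local system of rank $1$ on $\operatorname{Spec}(\F_q)$. Let $\calE$ be the twist of $\calE_\xi$ by it. We have $\nu_\eta(\calE)=\nu$ and $\nu_0(\calE)=\nu'$. The twist does not change the geometric monodromy, and thus (iii) follows from Proposition \ref{mono}.\qed

\begin{proof}[Proof of Corollary \ref{cusp}]
We have to prove the ``if'' part and the last two sentences. The inequalities say that $\nu'$ lies above $\nu:=(-\frac{n-1}2,-\frac{n-3}2,\ldots,\frac{n-1}2)$. Let $\calE$ be the local system constructed above for $\nu$ and $\nu'$. A constant twist of $\calE$ has determinant of finite order, cf. \cite[Prop. 1.3.4]{De}. This twist does not change the slopes, as they add up to $0$ both before and after it. Thus we can assume that $\det(\calE)$ has finite order.

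Let $Y$ be a smooth, projective, geometrically connected curve over a finite extension of $\F_q$. Let $z$ be a non-constant rational function on $Y$ which vanishes at a closed point $x$. The local system $z^*\calE$ is defined near $x$, and $\nu_x(z^*\calE)=\nu'$. Its connected monodromy group is still $\mathbf{SL}_n$, and so it is irreducible. By the Langlands correspondence (see \cite[Thm. VI.9]{LL}), there is a cusp form $\Pi$ over the function field of $Y$ which is unramified wherever $z^*\calE$ is, and whose Satake parameters are the Frobenius eigenvalues of $z^*\calE$. This proves the ``if'' part, and it shows that the field and the place can be prescribed.

Finally, let $Y$ be the Fermat curve $z^{q-1}+z'^{\,q-1}=1$. The function $z^{q-1}$ on $Y$ has ramification index $q-1$ at all points above $0$, $1$, and $\infty$. The three local monodromies of $\calH$ are tame and their orders divide $q-1$; at $1$ this holds because a pseudoreflection of determinant $\zeta\ne1$ is semisimple. Hence in this case $\Pi$ is everywhere unramified.
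\end{proof}

\begin{exa}\label{gap}
In \cite[\S1.2]{DK} it is observed that Theorem \ref{known} (b) fails at closed points. We determine by how much. Let $\nu'$ be the polygon of a cusp form at some place, and let $0<r<n$. Then $\nu'_r\ge\nu'(r)/r\ge-\frac{n-r}2$ and $\nu'_{r+1}\le-\nu'(r)/(n-r)\le\frac r2$. Thus $\nu'_{r+1}-\nu'_r\le\frac n2$. The polygon which has the slope $-\frac{n-r}2$ with multiplicity $r$ and the slope $\frac r2$ with multiplicity $n-r$ satisfies the inequalities of Corollary \ref{cusp}. Therefore the bound $\frac n2$ is attained for all $p$, $n$, and $r$.
\end{exa}

\begin{exa}\label{explicit}
Let $p=7$, $n=3$, $f=2$, and $\xi:=\frac1{48}(0,9,15;40,32,24)$. The two words of $\xi$ are $A_1A_2A_3B_3B_2B_1$ and $A_1A_3A_2B_3B_2B_1$, and they are ordered. We have $\alpha(\xi)=(0,\frac32,\frac32)$, $\beta(\xi)=(0,1,2)$, and $c(\xi)=\frac32$. By Corollary \ref{formula}, the generic slopes of $\calE_\xi$ are $\frac32,\frac52,\frac72$, and its slopes at $0$ are $\frac32,3,3$.
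\end{exa}

\begin{rmk}
The field $\F_q$ of Theorem \ref{main} (iii) depends on $\nu$ and $\nu'$, and so does the field generated by the Frobenius traces. We do not determine which pairs occur when one of these fields is fixed, and we prescribe the polygon at only one special point.
\end{rmk}

\end{document}
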